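\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Regular realizations of $\PSL_2(\BF_{p^3})$]{Dihedral covers and regular realizations of $\PSL_2(\BF_{p^3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

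\begin{abstract}
We realize the simple groups $\PSL_2(\BF_{p^3})$ and $\PSp_{2n}(\BF_{p^3})$ as Galois groups of regular extensions of $\BQ(t)$, for all $n$ and all primes $p\equiv\pm5,\pm7\pmod{36}$.
\end{abstract}
\maketitle

\section{Introduction}

A finite group is \emph{regular over $\BQ$} if it is the Galois group of an extension of $\BQ(t)$ in which $\BQ$ is algebraically closed. Shih \cite{Shih} showed that $\PSL_2(\BF_p)$ is regular over $\BQ$ whenever one of $2,3,7$ is a quadratic non-residue modulo $p$. Every finite group is conjectured to have this property. For $\PSL_2(\BF_{p^2})$, it was established for infinitely many $p$ by Mestre \cite{Mes}, Dettweiler and Wewers \cite{DW}, and others; see \cite{MM,Ser}. However, as far as we know, no group $\PSL_2(\BF_{p^r})$ with $p$ odd and $r>1$ odd has been shown to be regular over $\BQ$. We give infinitely many such groups.

\begin{thm}\label{thmintro}
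Let $p$ be a prime with $p\equiv\pm5,\pm7\pmod{36}$. Then $\PSL_2(\BF_{p^3})$ is regular over $\BQ$.
\end{thm}

These primes have density $1/3$, and the first groups are $\PSL_2(\BF_{125})$ and $\PSL_2(\BF_{343})$. By Hilbert irreducibility, each group in the theorem has infinitely many linearly disjoint realizations over every number field. The closest earlier result known to us is due to Zywina \cite{Zyw}. Using a newform of weight 3, he realized $\PSL_2(\BF_{p^3})$ over $\BQ$ for odd $p\equiv\pm2,\pm3,\pm4,\pm6\pmod{13}$. His method gives individual number fields rather than regular extensions.

Our construction works in every rank. In Theorem \ref{thmmain}, we prove that $\PSp_{2n}(\BF_{p^3})$ is regular over $\BQ$ for the same primes and all $n\geq1$. For comparison, the realizations of symplectic groups over general fields $\BF_q$ in \cite{TV,DR} require $n$ to be large in terms of $q$.

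The difficulty with odd exponents is the determinant. An abelian variety with real multiplication gives two-dimensional Galois representations over fields $\BF_{p^r}$, with cyclotomic determinant. If $r$ is odd, this determinant is a square only on the Galois group of $\BQ(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$. For $r=1$, Shih cancelled it by twisting a modular curve by an Atkin--Lehner involution. We borrow this idea. So we need a family with multiplication by a cubic field, together with a substitute for the Atkin--Lehner involution, and the twisted base must remain rational.

Following Mestre \cite{Mes} and Ellenberg \cite{Ell}, we obtain real multiplication from dihedral covers of the line. Our dihedral group has order 36. The substitute is the outer automorphism that exchanges its two classes of reflections, which acts as a similitude whose multiplier has norm 3. The covers are parametrized by the universal elliptic curve with a point of order 6. They must be twisted twice, by a cubic character to descend the real multiplication to $\BQ$, and by a quadratic character to correct the determinant. The main point is that both twists are translations by multiples of the point of order 6. These translations are monomial in suitable coordinates, so the twisted base is birational to a two-dimensional torus, and hence is rational.

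Both congruence conditions on $p$, modulo 9 and modulo 12, are needed in our proof. See Remark \ref{rmklimit}. In particular, we do not obtain $\PSL_2(\BF_{27})$.

\subsection*{Structure of the paper}

Section \ref{secgroup} describes the dihedral group and its automorphisms. In Section \ref{secrep}, we attach a projective Galois representation to a dihedral cover and determine when its image lies in $\PSp_{2n}$. Sections \ref{sectwo} and \ref{sechigh} compute monodromy groups for $n=1$ and $n\geq2$. In Section \ref{seccubic}, we construct the covers and deduce Theorem \ref{thmintro}.

\section{The dihedral group of order 36}\label{secgroup}

Throughout, $p\equiv\pm5,\pm7\pmod{36}$ is a prime and $q=p^3$. The condition on $p$ is equivalent to
\[
p\not\equiv\pm1\pmod 9\quad\text{and}\quad p\equiv\pm5\pmod{12}.
\]
Let $\zeta\in\ol\BF_p$ be a primitive 9th root of unity, and let $\delta=2-\zeta-\zeta^{-1}$.

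\begin{lem}\label{lemfield}
(1) If $\alpha\in\ol\BF_p^\times$ has order 9 or 18, then $\BF_p(\alpha+\alpha^{-1})=\BF_q$.

(2) The element $\delta$ is not a square in $\BF_q$.
\end{lem}

\begin{proof}
Replacing $\alpha$ by $-\alpha$ if necessary, we may assume that it has order 9. The degree of $\alpha+\alpha^{-1}$ is then the order of $p$ in $(\BZ/9\BZ)^\times/\{\pm1\}$, which is 3. The norm of $\delta$ to $\BF_p$ is
\[
\prod_{a\in(\BZ/9\BZ)^\times}(1-\zeta^a)=3.
\]
This is not a square in $\BF_p$, since $p\equiv\pm5\pmod{12}$.
\end{proof}

Let $V=\BF_qe\oplus\BF_qe'$, with the symmetric bilinear form
\[
(e,e)=2,\qquad (e,e')=-\delta,\qquad (e',e')=2\delta.
\]
Its Gram determinant $\delta(4-\delta)$ is nonzero. Let $s,s'$ be the orthogonal reflections with roots $e,e'$. The product $ss'$ has determinant 1 and trace $\delta-2$. So its eigenvalues are $-\zeta^{\pm1}$, and its order is 18. Thus
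\[
D=\langle s,s'\rangle\subset\mathrm O(V)
\]
is dihedral of order 36, and $V$ is an absolutely irreducible representation of $D$. The rotation subgroup $D^+=\langle ss'\rangle$ contains $-1$. The elements outside $D^+$ are reflections, and form two conjugacy classes, represented by $s$ and $s'$.

We call an automorphism of $D$ \emph{admissible} if its restriction to $D^+$ is the identity or the inversion.

\begin{lem}\label{lemsim}
Every admissible automorphism of $D$ is conjugation by a similitude $M$ of $V$, unique up to $\BF_q^\times$. The multiplier of $M$ is a square in $\BF_q$ if and only if the automorphism preserves each class of reflections.
\end{lem}

\begin{proof}
Uniqueness follows from Schur's lemma. An admissible automorphism is determined by a sign and by the image of $s$, so there are 36 of them. The 18 inner automorphisms preserve each class and are induced by isometries. The map
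\[
e\mapsto e',\qquad e'\mapsto\delta e
\]
is a similitude with multiplier $\delta$. Conjugation by it exchanges $s$ and $s'$, so it represents the other coset. Now apply Lemma \ref{lemfield} (2).
\end{proof}

\section{Galois representations from dihedral covers}\label{secrep}

Let $k$ be a field of characteristic 0 and $G_k=\Gal(\ol k/k)$. Let $\cyc_m$ be the cyclotomic character modulo $m$. Let $\eta_p:G_k\to\{\pm1\}$ be the character giving the action on $\sqrt{p^*}$.

A \emph{$D$-cover} is a smooth connected projective curve $Z$ over $\ol k$, with a Galois morphism to $\BP^1_{\ol k}$ whose group is identified with $D$. Put
\[
H(Z)=\bigl(H^1(Z,\BF_p)\otimes_{\BF_p}V\bigr)^D.
\]
The cup product and the form on $V$ define an alternating form on this $\BF_q$-vector space. It is nondegenerate because $p\nmid|D|$. For the same reason, $H(Z)=H^1(\BP^1_{\ol k},j_*V)$, where $V$ is viewed as a local system on the unramified locus and $j$ is the inclusion of that locus. If $r_P$ generates an inertia group above $P$, the Euler characteristic formula gives
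\begin{equation}\label{eqdim}
\dim H(Z)=-4+\sum_{P}\operatorname{rank}(r_P-1).
\end{equation}

Let $x$ be the coordinate on $\BP^1_k$. We call $Z$ \emph{admissible over $k$} if
\begin{itemize}
\item the extension $\ol k(Z)/k(x)$ is Galois, say with group $\cG$, and
\item $\cG$ acts on its normal subgroup $D$ by admissible automorphisms.
\end{itemize}
In this case $\cG/D=G_k$. The action on the two classes of reflections defines a character $\eta_Z:G_k\to\{\pm1\}$.

For $g\in\cG$, let $M_g$ be a similitude of $V$ that induces the same automorphism of $D$ as $g$. The group $\cG$ acts on $H^1(Z,\BF_p)$, and $g\otimes M_g$ normalizes the diagonal action of $D$. So $g\otimes M_g$ acts on $H(Z)$, and this action is well defined up to a scalar. For $g\in D$ we may take $M_g=g$, and the action is trivial. We obtain a continuous homomorphism
\[
\rho_Z:G_k\to\PGSp(H(Z)).
\]

\begin{prop}\label{propmult}
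If $\eta_Z=\eta_p$, then the image of $\rho_Z$ is contained in $\PSp(H(Z))$.
\end{prop}

\begin{proof}
The subgroup $\PSp(H(Z))$ consists of the classes of similitudes with square multiplier. Let $g\in\cG$ lift $\sigma\in G_k$. It acts on $H^2(Z,\BF_p)$ by $\cyc_p(\sigma)^{-1}$. So the multiplier of $g\otimes M_g$ is $\cyc_p(\sigma)^{-1}\mu$, where $\mu$ is the multiplier of $M_g$.

Since $[\BF_q:\BF_p]$ is odd, $\cyc_p(\sigma)$ is a square in $\BF_q$ if and only if it is a square in $\BF_p$, that is, if and only if $\eta_p(\sigma)=1$. By Lemma \ref{lemsim}, $\mu$ is a square if and only if $\eta_Z(\sigma)=1$. So $\cyc_p(\sigma)^{-1}\mu$ is always a square.
\end{proof}

We will bound the image from below by topology. Suppose that $k$ is embedded in the function field of a smooth complex variety $Y$. After shrinking $Y$, the branch points stay distinct over $Y$. A loop in $Y$ moves them, and defines a mapping class that preserves the local system $V$ up to isomorphism. So the loop acts on $H^1(\BP^1,j_*V)$ up to a scalar. By the comparison of \'etale and singular cohomology, the group of projective transformations obtained in this way is the image of $G_{\BC(Y)}$ under $\rho_Z$. In particular, it is contained in $\rho_Z(G_{k\ol\BQ})$.

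\section{Monodromy in dimension two}\label{sectwo}

We use the following theorem of Dickson.

\begin{thm}[{\cite[Theorem 2.8.4]{Gor}}]\label{thmDickson}
Let $\ell\geq5$ be a prime and $\lambda\in\ol\BF_\ell^\times$. The matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$
generate $\SL_2(\BF_\ell(\lambda))$.
\end{thm}

Let $E$ be a compact Riemann surface of genus one. Let $O,R$ be distinct points of $E$, and $U=E\setminus\{O,R\}$. By an \emph{arc twist}, we mean the Dehn twist, in either direction, about the boundary of a small neighborhood of an embedded arc from $O$ to $R$. This boundary is separating, so an arc twist preserves every character of $\pi_1(U)$.

\begin{prop}\label{proptwo}
Let $\chi:\pi_1(U)\to\ol\BF_p^\times$ be a character of order 18 whose local monodromies at $O$ and $R$ have order 3. Then $H^1(U,\chi)$ has dimension 2, and there are two arc twists whose projective actions on it generate a group isomorphic to $\PSL_2(\BF_q)$.
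\end{prop}

\begin{proof}
Choose standard generators $a,b,c,c'$ of $\pi_1(U)$, where $c,c'$ surround the punctures and
\[
d:=aba^{-1}b^{-1}=(cc')^{-1}.
\]
Let $\alpha=\chi(a)$ and $\omega=\chi(c)$, so that $\chi(c')=\omega^{-1}$. Since $\omega$ has order 3, one of $\chi(a),\chi(b)$ has order divisible by 9. Replacing $(a,b)$ by $(ab,b)$ if necessary, we may assume that $\alpha$ has order 9 or 18.

A cocycle $z$ satisfies $z(gg')=z(g)+\chi(g)z(g')$, and its values at the free generators $a,b,c$ are arbitrary. The coboundaries form a line, so $\dim H^1(U,\chi)=2$. Since $\chi(d)=1$, the value $z(d)$ depends only on the class of $z$.

The twist $\theta$ about $d$ is an arc twist. It conjugates $a,b$ by $d$ and fixes $c,c'$. Hence
\[
\theta^*z=z+z(d)\,w,
\]
where $w$ is the cocycle that equals $1-\chi$ on $\langle a,b\rangle$ and vanishes at $c,c'$. Note that $w(d)=0$.

Now put
\[
(a_1,b_1,c_1,c_1')=(a,\ c^{-1}b,\ c',\ aca^{-1}).
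\]
These elements generate $\pi_1(U)$ and satisfy
\[
d_1:=a_1b_1a_1^{-1}b_1^{-1}=(c_1c_1')^{-1}.
\]
The automorphism sending the old generators to the new ones permutes the conjugacy classes of $c$ and $c'$. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM}, it is induced by a homeomorphism of $U$. So the twist $\theta_1$ about $d_1$ is also an arc twist, and
\[
\theta_1^*z=z+z(d_1)\,w_1,
\]
where $w_1$ is defined from the new generators in the same way as $w$. We compute
\begin{align*}
w(d_1)&=-w(c'aca^{-1})=(1-\omega^{-1})(1-\alpha),\\
w_1(d)&=-w_1(c)=-w_1(a^{-1}c_1'a)=-(1-\omega)(1-\alpha^{-1}).
\end{align*}
Both values are nonzero, while $w(d)=w_1(d_1)=0$. So $w,w_1$ give a basis of $H^1(U,\chi)$. After rescaling $w_1$, the matrices of $\theta^*$ and $\theta_1^*$ are those of Theorem \ref{thmDickson}, with
\[
\lambda=-(1-\omega)(1-\omega^{-1})(1-\alpha)(1-\alpha^{-1})=3(\alpha+\alpha^{-1}-2).
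\]
By Lemma \ref{lemfield} (1), $\BF_p(\lambda)=\BF_q$.
\end{proof}

\section{Monodromy in higher dimensions}\label{sechigh}

Here Dickson's theorem is replaced by the classification of groups generated by transvections.

\begin{thm}[{\cite{ZS}; see also \cite[Theorem 1.1]{ADW}}]\label{thmtrans}
Let $\BF$ be a finite field of characteristic at least 5. An irreducible subgroup of $\Sp_{2n}(\BF)$ generated by transvections is conjugate in $\mathrm{GL}_{2n}(\BF)$ to $\Sp_{2n}(\BF')$ for a subfield $\BF'\subset\BF$.
\end{thm}

Let $n\geq2$. Let $Z$ be a complex $D$-cover with branch points $P_1,\dots,P_{n+3}$ and $\infty$. Assume that the local monodromy is
\begin{itemize}
\item a reflection at $P_1,\dots,P_4$,
\item $-1$ at $P_5,\dots,P_{n+3}$, and
\item a nontrivial rotation at $\infty$.
\end{itemize}
By \eqref{eqdim}, $\dim H(Z)=2n$. We compute the action of braids on parabolic cocycles, in the manner of \cite{DR,DW}.

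\begin{prop}\label{prophigh}
The monodromy obtained by moving $P_5,\dots,P_{n+3}$, with $P_1,\dots,P_4$ fixed, contains $\PSp(H(Z))$.
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_{n+3}$ be standard free generators of the fundamental group of $\BC\setminus\{P_1,\dots,P_{n+3}\}$, and let $r_l\in D$ be the image of $\gamma_l$. A nontrivial rotation has no nonzero fixed vector, so there is no local condition at $\infty$. Writing $z_l=z(\gamma_l)$ for a cocycle $z$, we have
\[
H(Z)=\{(z_l)_l:z_l\in(r_l-1)V\}\big/\{((r_l-1)y)_l:y\in V\}.
\]

Below, $i,i'\leq4<j,j'$. Let $e_i$ be a root of $r_i$, and define $c_{ii'}\in\BF_q$ by $(1-r_i)e_{i'}=c_{ii'}e_i$. Then $c_{ii'}=0$ if and only if $e_i\perp e_{i'}$, and
\begin{equation}\label{eqcartan}
c_{ii'}c_{i'i}=2+\tr(r_ir_{i'}).
\end{equation}
The rotations $r_1r_i$ and $-1$ generate $D^+$. So $r_1r_m$ has order 9 or 18 for some $m\leq4$. By Lemma \ref{lemfield} (1) and \eqref{eqcartan}, $c_{1m}c_{m1}$ generates $\BF_q$. In particular it is neither 0 nor 4. Thus $e_1,e_m$ form a basis of $V$ and are not orthogonal. Every $e_i$ pairs nontrivially with one of them.

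Moving $P_j$ once around $P_i$ gives the standard pure braid $A_{ij}$. Put $\kappa=\gamma_i\gamma_j\gamma_i^{-1}\gamma_j^{-1}$. By \cite[\S1.4]{Bir}, this braid acts by
\[
\gamma_i\mapsto\gamma_i\kappa^{-1},\qquad
\gamma_j\mapsto\kappa\gamma_j,\qquad
\gamma_l\mapsto\kappa\gamma_l\kappa^{-1}\quad(i<l<j),
\]
and fixes the other generators. Since $r_j=-1$, the image of $\kappa$ in $D$ is trivial. Define a linear form $\lambda_{ij}$ on $H(Z)$ by
\[
z(\kappa)=2z_i-(1-r_i)z_j=\lambda_{ij}(z)e_i.
\]
Then $A_{ij}$ acts on $H(Z)$ by
\[
z\mapsto z+\lambda_{ij}(z)w_{ij}.
\]
Here $w_{ij}$ has component $e_i$ at $l=i$ and $l=j$, component $(1-r_l)e_i$ for $i<l<j$, and component 0 otherwise. Substitution gives $\lambda_{ij}(w_{ij})=0$ and
\begin{equation}\label{eqpair}
\begin{aligned}
\lambda_{ij}(w_{i'j})&=-c_{ii'},&\lambda_{i'j}(w_{ij})&=c_{i'i}&&(i<i'),\\
\lambda_{ij}(w_{ij'})&=-2,&\lambda_{ij'}(w_{ij})&=2&&(j<j').
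\end{aligned}
\end{equation}
Join two pairs of indices when the corresponding values in \eqref{eqpair} are nonzero. By the previous paragraph, the resulting graph is connected. In particular each $A_{ij}$ acts as a nontrivial transvection. Being a unipotent similitude, it is symplectic, and so $\ker\lambda_{ij}=w_{ij}^\perp$. Let $\Gamma$ be the group generated by these transvections.

The forms $\lambda_{ij}$ have trivial common kernel. Indeed, suppose that they all vanish on $z$. Subtracting a coboundary, we may assume $z_5=0$. Then $\lambda_{i5}(z)=0$ gives $z_i=0$ for all $i\leq4$. It follows that each $z_j$ is orthogonal to all the $e_i$, so $z=0$. Consequently the $w_{ij}$ span $H(Z)$.

On a nonzero $\Gamma$-stable subspace, some $\lambda_{ij}$ is nonzero. The subspace then contains this $w_{ij}$, and by connectedness it contains all of them. So $\Gamma$ is irreducible. Finally, the product of the transvections given by $A_{15}$ and $A_{m5}$ has trace $2n-c_{1m}c_{m1}$, which generates $\BF_q$. Theorem \ref{thmtrans} gives $\Gamma=\Sp(H(Z))$.
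\end{proof}

\section{A twisted pencil of plane cubics}\label{seccubic}

Consider the automorphism $\tau(u,v)=(v,v/u)$ of $\mathbb G_m^2$. It has order 6 and preserves the function
\[
t=\frac{(u+1)(v+1)(u+v)}{uv}=2+u+v+\frac vu+\frac1u+\frac1v+\frac uv.
\]
The generic fiber of $t$ is an open subset of the smooth plane cubic
\[
C:\quad(u+w)(v+w)(u+v)=t\,uvw
\]
over $\BQ(t)$. This is the family of level 6 in Beauville's list \cite{Bea}. We take $(1:-1:0)$ as the origin. Since $\tau$ preserves both $t$ and $du\wedge dv/uv$, it induces an automorphism of $C$ that preserves the invariant differential. So $\tau$ is the translation by a point $T\in C(\BQ(t))$ of order 6.

Let $\zeta_9\in\ol\BQ$ be a primitive 9th root of unity, and let
\[
L=\BQ(\zeta_9+\zeta_9^{-1},\sqrt{p^*}).
\]
Define an isomorphism $\nu:\Gal(L/\BQ)\to\BZ/6\BZ$ by
\begin{equation}\label{eqnu}
\cyc_9(\sigma)\equiv\pm(1+3\nu(\sigma))\pmod9,\qquad\eta_p(\sigma)=(-1)^{\nu(\sigma)}.
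\end{equation}
Extend the action of $\Gal(L/\BQ)$ to $L(u,v)$ by $(\sigma u,\sigma v)=\tau^{\nu(\sigma)}(u,v)$. Since $\tau$ is monomial, the fixed field $k_0$ is the function field of a two-dimensional torus over $\BQ$. It contains $t$, and $k_0L=L(u,v)$.

\begin{thm}[Voskresenski\u\i\ \cite{Vos}]
The function field of a two-dimensional torus over $\BQ$ is purely transcendental over $\BQ$.
\end{thm}

Fix $n\geq1$. Let $x_1,\dots,x_{n-1}$ be further independent variables, and put
\[
k=k_0(x_1,\dots,x_{n-1}).
\]
Then $k$ is purely transcendental over $\BQ$. We regard $\nu$ as a character of $G_k$. The point $X=(u:v:1)\in C(kL)$ satisfies
\[
\sigma X=X+\nu(\sigma)T\qquad(\sigma\in G_k).
\]

Let $\psi:C\to E=C/\langle3T\rangle$ be the quotient isogeny, of degree 2. Let $O$ be the origin of $E$. Put
\[
W=3X-T,\qquad Q=\psi(X),\qquad S=\psi(T),\qquad R=\psi(W)=3Q-S.
\]
Then $S$ has order 3, and
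\begin{equation}\label{eqaction}
\sigma W=W+3\nu(\sigma)T,\qquad\sigma Q=Q+\nu(\sigma)S,\qquad\sigma R=R.
\end{equation}
The point $X$ is not algebraic over $\BQ(t)$, so it is not torsion. Hence $R\neq O$.

Let $\iota$ be the involution $z\mapsto R-z$ of $E$. Choose $x\in k_0(E)$ with polar divisor $(O)+(R)$. Then $x$ identifies $E/\iota$ with $\BP^1$, and the four branch points of $x$ are finite.

\begin{lem}\label{lemquad}
There are monic quadratic polynomials $h_1,h_2\in k_0L[x]$, whose roots are the four branch points of $x$, such that $\sigma\in G_k$ exchanges $h_1$ and $h_2$ if $\eta_p(\sigma)=-1$ and fixes both otherwise.
\end{lem}

\begin{proof}
A point $\psi(z)$ is fixed by $\iota$ if and only if $2z=W$ or $2z=W+3T$. Each equation has four solutions, permuted freely by the translation by $3T$. So the two equations divide the fixed points of $\iota$ into two pairs. Let $h_1,h_2$ vanish at the images of these pairs under $x$. By \eqref{eqaction}, $\sigma$ exchanges the equations exactly when $\nu(\sigma)$ is odd.
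\end{proof}

Since $9Q=3R$, there is a function $f\in k_0L(E)$ with
\[
\operatorname{div}f=9(Q)-3(R)-6(O).
\]

\begin{lem}\label{lemkummer}
In $\ol k(E)^\times/\ol k(E)^{\times9}$, the class of $f$ has order 9 and satisfies
\[
\iota^*f=f^{-1},\qquad\sigma f=f^{1+3\nu(\sigma)}\quad(\sigma\in G_k).
\]
\end{lem}

\begin{proof}
A divisor of degree 0 on $E$ is principal if and only if its sum is $O$. The divisor $3(Q)-(R)-2(O)$ has sum $S\neq O$, so $f$ is not a cube. This proves the first assertion. Next,
\[
\operatorname{div}(f\cdot\iota^*f)=9\bigl[(Q)+(R-Q)-(R)-(O)\bigr],
\]
and the divisor in brackets is principal. Finally, let $m\in\BZ$ represent $\nu(\sigma)$. By \eqref{eqaction},
\[
\operatorname{div}(\sigma f/f^{1+3m})=9\bigl[(Q+mS)-(1+3m)(Q)+m(R)+2m(O)\bigr].
\]
The divisor in brackets has degree 0 and sum $m(S-3Q+R)=O$.
\end{proof}

Let $h_0=\prod_{j=1}^{n-1}(x-x_j)$. Define $Z$ to be the smooth projective curve with
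\[
\ol k(Z)=\ol k(E)\bigl(f^{1/9},\sqrt{h_0h_1}\bigr).
\]

\begin{prop}\label{propcover}
(1) The curve $Z$ is a $D$-cover of the $x$-line. Its local monodromy is a reflection at each root of $h_1h_2$, is $-1$ at each $x_j$, and is a rotation of order 3 or 6 at $\infty$, of order 3 if $n=1$. There are no other branch points, and $\dim H(Z)=2n$.

(2) The cover $Z$ is admissible over $k$, and $\eta_Z=\eta_p$.
\end{prop}

\begin{proof}
(1) Let $y=f^{1/9}$. By Lemma \ref{lemkummer}, $\ol k(E)(y)$ is cyclic of degree 9 over $\ol k(E)$ and is Galois over $\ol k(x)$. The lifts of $\iota$ act on the cyclic group by inversion. So the Galois group over $\ol k(x)$ is dihedral of order 18. The only quadratic subextension is
\[
\ol k(E)=\ol k\bigl(x,\sqrt{h_1h_2}\bigr),
\]
which differs from $\ol k(x,\sqrt{h_0h_1})$. Hence the Galois group of $Z$ is the product of the dihedral group of order 18 with $\BZ/2\BZ$. We identify it with $D$, so that $Z/D^+=E$. The ramification is read from the divisors of $f$ and $h_0h_1$. The dimension follows from \eqref{eqdim}.

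(2) The group $\Gal(\ol k(E)/k(x))$ is $G_k\times\langle\iota\rangle$. By Lemma \ref{lemkummer}, it preserves the group generated by $f$ modulo ninth powers. By Lemma \ref{lemquad}, it preserves $h_0h_1$ modulo squares, since $h_1h_2$ is a square in $\ol k(E)$. So $\ol k(Z)/k(x)$ is Galois.

Its group $\cG$ is generated by $D$ and the elements $g$ that fix $k(E)$. Let such a $g$ lift $\sigma$, and write $gy=y^{1+3m}\phi$, where $m$ represents $\nu(\sigma)$ and $\phi\in\ol k(E)^\times$. Let $r\in D^+$ be the element of order 9 with $ry=\zeta_9y$, and write $grg^{-1}=r^a$. Applying both sides to $gy$, we get
\[
\cyc_9(\sigma)\equiv a(1+3m)\pmod 9.
\]
By \eqref{eqnu}, $a\equiv\pm1\pmod9$. Since $D^+=\langle r\rangle\times\{\pm1\}$, the automorphism induced by $g$ is admissible.

A reflection acts nontrivially on $\sqrt{h_1h_2}$, so it fixes exactly one of $\sqrt{h_0h_1}$ and $\sqrt{h_0h_2}$. Both cases occur, and they distinguish the two classes of reflections. Thus $g$ exchanges the classes if and only if $\sigma$ exchanges $h_1$ and $h_2$. Lemma \ref{lemquad} gives $\eta_Z=\eta_p$.
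\end{proof}

\begin{rmk}\label{rmklimit}
The condition $p\not\equiv\pm1\pmod9$ makes the coefficient field cubic. The condition $p\equiv\pm5\pmod{12}$ makes $\delta$ a non-square. For $p\equiv\pm11,\pm13\pmod{36}$ the field is still cubic, but $\delta$ is a square. Exchanging the classes of reflections then has no effect on the multiplier modulo squares.
\end{rmk}

\begin{thm}\label{thmmain}
Let $p\equiv\pm5,\pm7\pmod{36}$ be a prime and $n\geq1$. Then $\PSp_{2n}(\BF_{p^3})$ is regular over $\BQ$.
\end{thm}

\begin{proof}
By Propositions \ref{propmult} and \ref{propcover}, we have a homomorphism
\[
\rho_Z:G_k\to\PSp_{2n}(\BF_q).
\]
We claim that its restriction to $G_{k\ol\BQ}$ is surjective.

Let $n\geq2$. Embed $\ol k_0$ in $\BC$, so that $k\subset\BC(x_1,\dots,x_{n-1})$. The claim follows from Proposition \ref{prophigh} and the discussion at the end of Section \ref{secrep}.

Let $n=1$. Embed $\ol{\BQ(t)}$ in $\BC$. Then $C$ and $E$ become fixed complex elliptic curves, $kL$ is a subfield of $\BC(C)$, and $X$ is the generic point of $C$. The representation $V\otimes\ol\BF_p$ is induced from a faithful character $\chi$ of $D^+$. Therefore
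\[
H(Z)\otimes_{\BF_q}\ol\BF_p\simeq\bigl(H^1(Z,\ol\BF_p)\otimes\chi\bigr)^{D^+}=H^1(E\setminus\{O,R\},\chi),
\]
where the last equality holds because $\chi$ is ramified at both punctures. The cover $Z\to E$ and the action of $D^+$ are defined over $\BC(C)$. So each element of $G_{\BC(C)}$ has a lift $g$ that fixes $k(E)$ and centralizes $D^+$. The similitude $M_g$ then preserves both eigenlines of $D^+$. Hence the displayed isomorphism identifies $\rho_Z$ on $G_{\BC(C)}$ with the projective monodromy of $H^1(E\setminus\{O,R\},\chi)$, as $X$ moves in the complement of a finite subset of $C(\BC)$.

Given an arc from $O$ to $R$, move $R$ along the arc until it is close to $O$, then once around $O$, and then back. The resulting mapping class is the corresponding arc twist. This loop is null-homotopic in $E(\BC)$, and $X\mapsto R=\psi(3X-T)$ is an unramified covering. So the loop lifts to a loop of $X$, which we may perturb to avoid the finite subset. Thus the monodromy contains the action of every arc twist. By Proposition \ref{proptwo}, $\rho_Z(G_{k\ol\BQ})$ has order at least $|\PSL_2(\BF_q)|$. This proves the claim.

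By the claim, the fixed field of $\ker\rho_Z$ is a Galois extension of $k$ with group $\PSp_{2n}(\BF_q)$ in which $\BQ$ is algebraically closed. Since $k$ is purely transcendental, it is the function field of a geometrically irreducible \'etale Galois cover of an open subset of $\mathbb A^{n+1}_\BQ$. By Bertini's irreducibility theorem, the restriction of this cover to a general line defined over $\BQ$ is still geometrically irreducible. This restriction is the required regular extension of a rational function field in one variable.
\end{proof}

The case $n=1$ is Theorem \ref{thmintro}.

\end{document}
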